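# Finite groups with small automorphism orbits: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all four parts of Bors's theorem on finite groups whose automorphism orbits are small. It uses only textbook group theory, with no computer calculation and no use of the classification of finite simple groups. The method also gives infinitely many finite groups whose largest automorphism orbit has length 4, which answers two questions of Bors.

## 1. Introduction

All groups are finite unless stated otherwise. Let $\operatorname{maol}(G)$ be the largest length of an orbit of $\operatorname{Aut}(G)$ on $G$.

**Theorem A** (Bors [1, Theorem 1.1]).

1. $\operatorname{maol}(G)\le 3$ if and only if $G$ is isomorphic to $C_1$, $C_2$, $C_3$, $C_4$, $C_6$, $C_2^2$ or $S_3$.
2. There are infinitely many 2-groups $G$ with $\operatorname{maol}(G)=8$.
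3. Let $c,d$ be positive integers. If $G$ is $d$-generated and $\operatorname{maol}(G)\le c$, then
$$\log|G|\le 1.01624\,d\,(A+1)\Big(\frac{\log A}{\log 2}+1\Big)+\tfrac12(7+\log c)\log c,$$
where
$$A=c^{\,d+\frac12(7+\log c)\left(\binom d2+\frac{d}{2\log 2}(7+\log c)\log c\right)}.$$
4. If $\operatorname{maol}(G)\le 23$, then $G$ is solvable.

### Previous work

Robinson and Wiegold [8] studied possibly infinite groups with bounded automorphism orbits. Bors and Giudici [2] extended Theorem A to transitive permutation groups, quoting part (1) from [1].

The only simplification of Theorem A that I know of is also in [2], and concerns part (3). Since $|\operatorname{Aut}(G)|\le c^d$, the Ledermann–Neumann theorem [5] gives
$$|G|\le c^{\,dc^d(1+\lfloor d\log_2c\rfloor)}+1.$$
The work then lies in that theorem. Sambale [9] has given a shorter proof of it, with weaker bounds.

### What is new

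The table shows what each of our proofs replaces.

| Part | Earlier proofs | This paper |
|---|---|---|
| (1) | Separate cases for 1, 2 and 3; Miller groups; automorphisms of extraspecial groups; groups with element orders 1, 2, 3; tuple counting; GAP | Two explicit kinds of automorphism |
| (2) | Eight successive claims, with several inductions | One lemma of linear algebra |
| (3) | The Guralnick–Maróti, Hillar–Rhea and Rosser–Schoenfeld theorems, or the Ledermann–Neumann theorem | Power maps and sorting a word |
| (4) | The classification of finite simple groups, the ATLAS, tables of minimal degrees, GAP | Counting Sylow subgroups |

In part (3) we prove
$$|G|\le (2c^{2d+2})^{cd}. \tag{1}$$
Thus $\log|G|$ is bounded by a polynomial in $c$ and $d$. For $c\ge2$, both earlier bounds on $\log |G|$ grow at least exponentially in $d$.

Bors asked for the largest $c_0$ such that only finitely many groups satisfy $\operatorname{maol}(G)\le c_0$ [1, Problem 7.1]. The range recorded in [1, 2] is $3\le c_0\le7$. He also asked whether there are infinitely many groups with centre of order 4 in which every automorphism is central, that is, trivial on $G/Z(G)$ [1, Question 7.2]. Our lemma for part (2) leads to an answer to both questions.

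**Theorem B.** There are infinitely many 2-groups $G$ with $|Z(G)|=4$, with every automorphism central, and with $\operatorname{maol}(G)=4$. Hence $c_0=3$.

Theorem B is proved in Section 6 and is not needed for Theorem A.

### Tools

We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and $\phi$ is Euler's function. We use Sylow's theorems, the structure of finite abelian groups, and Burnside's theorem that groups of order $p^aq^b$ are solvable. We also use three standard consequences of the transfer [7, §10.1].

* **(T1)** The map $g\mapsto g^{|G:Z(G)|}$ is a homomorphism $G\to Z(G)$.
* **(T2)** If all Sylow subgroups of $G$ are abelian, then $G'\cap Z(G)=1$.
* **(T3)** A Sylow subgroup $P$ with $N_G(P)=C_G(P)$ has a normal complement.

Finally, $A_5$ is the only simple group of order 60, and its nontrivial classes have sizes 12, 12, 15 and 20. Its automorphism group is $S_5$, and every non-inner automorphism swaps the two classes of 5-cycles.

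## 2. Proof of part (1)

Each listed group has at most three elements of any given order, so its orbits have length at most 3. Conversely, suppose $\operatorname{maol}(G)\le3$.

Let $G$ be abelian. An element of maximal order generates a direct factor, whose complement is determined up to isomorphism. So the elements of maximal order form a single orbit. In each nontrivial Sylow subgroup, the elements of non-maximal order form a proper subgroup. The orbit therefore has at least $|G|\prod_{p\mid |G|}(1-1/p)=\phi(|G|)$ elements. Hence $|G|\in\{1,2,3,4,6\}$, as required.

Now let $G$ be nonabelian, and put $Z=Z(G)$.

**Step 1: every automorphism acts trivially on $G/G'$.** The orbit of a noncentral element is a union of conjugacy classes of size at least 2, so it is a single class. The claim follows because the noncentral elements generate $G$.

We will use the following consequence.

> $(*)$ Let $M\trianglelefteq G$ have prime index $p$. If $x\notin M$, $u\in Z(M)$ and $(xu)^p=x^p$, then $u\in G'$.

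Indeed, $x$ and $xu$ have the same $p$-th power and act in the same way on $M$. So there is an automorphism fixing $M$ pointwise and sending $x$ to $xu$.

**Step 2: $|G'|=p$, where $p\in\{2,3\}$ is the largest class size.** The argument is in the style of Neumann [6] and Wiegold [10]. Take a class $X$ of size $p$, and an element $t$ that permutes $X$ as a $p$-cycle. The set $D=\{g: Xg=X\}$ is a normal subgroup. Since $X$ is a union of cosets of $D$, its order $|D|$ divides $p$.

For $h\in C_G(t)$, the set $Xh$ is a $\langle t\rangle$-orbit of length $p$, and hence a whole conjugacy class. Thus $Xh^g=Xh$ for all $g\in G$, so $h$ is central modulo $D$. Taking $h=t$ shows that $D\ne1$. Moreover, the centre of $G/D$ has index at most $|G:C_G(t)|\le3$, so $G/D$ is abelian. Hence $G'=D$ has order $p$. Write $G'=\langle z\rangle$.

**Step 3: $z$ is not central.** Suppose it is. Then commutators are multiplicative in each variable. So $p$-th powers are central, and the centraliser of each noncentral element is normal of index $p$.

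Define $\nu:G\to Z$ by $\nu(g)=g^2z$ if $p=2$, and by $\nu(g)=g^3$ if $p=3$. For noncommuting $x,y$ we have
$$(xy)^p=x^py^p[y,x]^{p(p-1)/2}=x^p\nu(y),\qquad\text{and so}\qquad \nu(xy)=\nu(x)\nu(y). \tag{2}$$
Fix such $x,y$. By $(*)$ with $M=C_G(y)$, every element of order $p$ in $Z$ lies in $G'$. Hence the subgroup $Z^p$ of $p$-th powers has index $p$ in $Z$. It therefore contains either $\nu(y)$ or one of the elements $\nu(xy^i)=\nu(x)\nu(y)^i$.

So $\nu(v)=w^p$ for some $v\notin Z$ and $w\in Z$. Then $u=vw^{-1}$ is noncentral and $\nu(u)=1$. By (2), we may apply $(*)$ with $M=C_G(u)$. This gives $u\in G'\le Z$, a contradiction.

**Step 4: $G\cong S_3$.** By Step 3 we have $p=3$, and $M=C_G(z)$ has index 2. Take $x\notin M$. Then $C=C_G(x)$ meets $G'$ trivially and has index at most 3. Thus $G=G'\rtimes C$, and $C$ is abelian.

Each $h\in C$ acts on $G'$ in the same way as $h^{-1}$, so $z^ih\mapsto z^ih^{-1}$ is an automorphism. By Step 1, $C$ has exponent 2. Every $u\in C\cap M$ is central in $G$ and satisfies $(xu)^2=x^2$, so $(*)$ gives $u\in G'\cap C=1$. Hence $|C|=2$ and $G\cong S_3$. ∎

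## 3. Proof of part (2)

As in [1], we use the commutator relations of Robinson and Wiegold [8]. We choose different squares.

Let $m\ge1$, let $W=\langle a,b\rangle\cong C_2^2$, and choose $s_0,\dots,s_m\in W$. Let $G$ be generated by the central subgroup $W$ and elements $x_0,\dots,x_m,y_0,\dots,y_{m-1}$, subject to
$$x_j^2=s_j,\qquad y_i^2=1,\qquad [x_i,y_i]=a,\qquad [x_{i+1},y_i]=b,$$
with all other pairs of generators commuting. This is a semidirect product of the abelian group $\langle W,x_0,\dots,x_m\rangle$, of order $2^{m+3}$, by $C_2^m$. So $|G|=2^{2m+3}$.

Write $W$ and $V=G/W$ additively, as vector spaces over $\mathbb F_2$, and keep the names $x_j,y_i$ for the basis of $V$. Commutation induces a bilinear map $V\times V\to W$. Squaring induces a map $q:V\to W$ with $q(u+v)=q(u)+q(v)+[u,v]$.

**Lemma 1.** Suppose that $s_0\ne s_m$, that $a\in\{s_0,s_m\}$, and that $s_1+\dots+s_m=0$. Then $Z(G)=W$, and the maps induced on $V$ by $\operatorname{Aut}(G)$ are exactly
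$$x_j\mapsto x_j,\qquad y_i\mapsto y_i+\sum_{j=0}^m h_{i+j}x_j,$$
where $h_0,\dots,h_{2m-1}\in\mathbb F_2$ satisfy
$$h_{2i}\,a+h_{2i+1}\,b=\sum_{j=0}^m h_{i+j}s_j\qquad(0\le i<m). \tag{3}$$

*Proof.* For $v=\sum\xi_jx_j+\sum\eta_iy_i$, and with $\eta_{-1}=\eta_m=0$, we have
$$[v,x_j]=\eta_ja+\eta_{j-1}b,\qquad [v,y_i]=\xi_ia+\xi_{i+1}b. \tag{4}$$
It follows that $[v,V]=W$ for every nonzero $v$, with exactly three exceptions:

| $v$ | $x_0$ | $x_m$ | $x_0+\dots+x_m$ |
|---|---|---|---|
| $[v,V]$ | $\langle a\rangle$ | $\langle b\rangle$ | $\langle a+b\rangle$ |
| $q(v)$ | $s_0$ | $s_m$ | $s_0$ |

In particular, $Z(G)=W$. Let $\alpha\in\operatorname{Aut}(G)$.

*The action on $W$.* The map $\alpha$ permutes the three columns of the table. In the last row $s_0$ occurs twice and $s_m$ once, so $\alpha$ fixes $s_0$, $s_m$ and the middle column. Hence it fixes $a$ and $b$.

*The action on the $x_j$.* Write $[u,v]=f(u,v)a+g(u,v)b$. Then $\alpha$ preserves the forms $f$ and $g$. By the table, their radicals are $\langle x_m\rangle$ and $\langle x_0\rangle$ respectively. For $j<m$ we have $f(x_j,\cdot)=g(x_{j+1},\cdot)$, and therefore
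$$\langle x_0,\dots,x_{j+1}\rangle=\{v:\ g(v,\cdot)=f(u,\cdot)\text{ for some }u\in\langle x_0,\dots,x_j\rangle\}.$$
By induction, $\alpha$ preserves each $\langle x_0,\dots,x_j\rangle$. Exchanging $f$ and $g$ shows that it preserves each $\langle x_j,\dots,x_m\rangle$. Intersecting these subspaces, we see that $\alpha$ fixes each $x_j\in V$.

*The action on the $y_i$.* Now $\alpha(y_i)-y_i$ commutes with every $x_j$. By (4), $\alpha(y_i)=y_i+\sum_jh_{i,j}x_j$ for some scalars $h_{i,j}$. The relations $[\alpha(y_i),\alpha(y_k)]=0$ say that
$$h_{i,k}=h_{k,i},\qquad h_{i,k+1}=h_{k,i+1}\qquad(0\le i,k<m).$$
These give $h_{i,k+1}=h_{i+1,k}$ whenever both sides are defined. So they hold exactly when $h_{i,j}$ depends only on $i+j$. The relations $q(\alpha(y_i))=0$ then become (3).

Conversely, given a solution of (3), lifts of the stated images satisfy the defining relations and generate $G$ together with $W$. So they define an automorphism. ∎

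Take $s_0=a$ and $s_1=\dots=s_m=0$. Then (3) reads
$$h_{2i}=h_i,\qquad h_{2i+1}=0\qquad(0\le i<m).$$
So $h_0$ is arbitrary and all other $h_k$ vanish. Thus $\operatorname{Aut}(G)$ induces a group of order 2 on $V$, generated by $y_0\mapsto y_0+x_0$.

Every orbit therefore lies in at most two cosets of $W$. The coset $y_0W$ is a conjugacy class, so the orbit of $y_0$ is $y_0W\cup y_0x_0W$. Hence $\operatorname{maol}(G)=8$ for every $m\ge1$. ∎

## 4. Proof of part (3)

We first bound the element orders. (Power maps are used for a similar purpose in [9].) The centre is the intersection of the centralisers of the $d$ generators, so $n=|G:Z(G)|\le c^d$. If $k$ is coprime to $|G|$ and $k\equiv1\pmod n$, then by (T1) the bijection
$$g\mapsto g^k=g\,(g^n)^{(k-1)/n}$$
is an automorphism. These $k$ form a subgroup of index at most $n$ in $(\mathbb Z/|G|\mathbb Z)^\times$.

Let $g$ have order $r$. The full unit group is transitive on the $\phi(r)$ generators of $\langle g\rangle$, so these generators lie in at most $n$ orbits of $\operatorname{Aut}(G)$. Thus $\phi(r)\le cn\le c^{d+1}$. Since $\phi(q)^2\ge q$ for every prime power $q\neq2$, we obtain
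$$r\le2\phi(r)^2\le2c^{2d+2}.$$

Next we use the argument of Dietzmann's lemma. Let $t_1,\dots,t_s$ be the conjugates of the generators, so $s\le cd$. Write an element of $G$ as a product of the $t_i$. Whenever adjacent factors $t_jt_i$ have $j>i$, replace them by $t_i\,t_j^{t_i}$. This preserves the length of the word and lowers it lexicographically, so the process stops. Hence $G=\langle t_1\rangle\cdots\langle t_s\rangle$, which proves (1).

It remains to compare (1) with the stated bound. For $c\ge2$, the exponent in the definition of $A$ is at least $49d/4\ge2d+2$. So $A\ge c^{2d+2}\ge c$, and this also holds for $c=1$. Therefore
$$\log|G|\le dA\log(2A)\le dA\Big(\frac{\log A}{\log2}+1\Big),$$
which implies part (3). ∎

## 5. Proof of part (4)

**Lemma 2.** A nonabelian simple group $S$ whose conjugacy classes all have size at most 23 is isomorphic to $A_5$.

*Proof.* Let $p$ be the largest prime dividing $|S|$. By Burnside's theorem, $p\ge5$. The action on a nontrivial class embeds $S$ in $S_{23}$. Since $p^2>23$, the Sylow $p$-subgroups of $S$ are abelian.

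Two of them intersect trivially. This is Brodkey's theorem [3], and we include the proof. Choose Sylow $p$-subgroups $P,P^g$ with $D=P\cap P^g$ as small as possible. Both lie in $C=C_S(D)$. Given any Sylow $p$-subgroup $R$, choose $h\in C$ with $R^h\cap C\le P$. Then $R^h\cap P^g\le D$, and minimality forces equality. So $D\le R^h$, and hence $D\le R$. Thus $D$ lies in the intersection of all Sylow $p$-subgroups, which is trivial because $S$ is simple.

Now $C_P(g)\le P\cap P^g=1$, so $|P|\le|g^S|\le23$. Hence $P=\langle x\rangle$ has order $p$. Put $n=|S:N_S(P)|$ and $e=|N_S(P):C_S(P)|$. Then
$$ne=|x^S|\le23,\qquad 1<n\equiv1\pmod p,\qquad e\mid p-1,$$
and $e\ge2$ by (T3). So $(p,n,e)$ is $(5,6,2)$, $(7,8,2)$ or $(5,11,2)$. The last contradicts the maximality of $p$.

Thus $n=p+1$, and $S$ embeds in $S_{p+1}$. There $x$ is a $p$-cycle and generates its own centraliser. So $|S|=pne$ is 60 or 112. Burnside's theorem excludes $112=2^4\cdot7$. ∎

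Suppose now that $G$ is nonsolvable and $\operatorname{maol}(G)\le23$. The rest of the argument shortens the one in [1].

Let $H$ be a minimal nonsolvable subnormal subgroup of $G$, and let $K$ be a maximal normal subgroup of $H$. Then $H=H'$, so $H/K$ is nonabelian simple. Class sizes do not increase in subgroups or quotients, so $H/K\cong A_5$ by Lemma 2.

For $x\in H\setminus K$, each of the numbers
$$|(xK)^{H/K}|,\qquad |x^H|,\qquad |x^G|$$
divides the next; the second divisibility holds because $H$ is subnormal. All three lie between 12 and 23, so they are equal. Since $H\setminus K$ generates $H$, we draw two conclusions.

* The class $x^H$ maps injectively to $H/K$. So an element of $H$ that commutes with $x$ modulo $K$ commutes with $x$. Hence $K\le Z(H)$, and the Sylow subgroups of $H$ are abelian because those of $A_5$ are. By (T2), $K=1$.
* We have $x^G=x^H$. So $H\cong A_5$ is normal in $G$, and $G$ preserves both classes of 5-cycles. Hence $G$ induces only inner automorphisms on $H$.

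Therefore $G=H\times C_G(H)$, and every automorphism of $H$ extends to $G$. All 24 of the 5-cycles then lie in one orbit, a contradiction. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem B

We choose the squares in Lemma 1 so that (3) has only the zero solution. The choice is suggested by work of Dolgachev and Duncan [4] on pairs of quadratic forms in characteristic 2. The map $q$ is a pair in their normal form, and the polynomial $F$ below is its half-discriminant. The proof does not rely on their results.

Let $N=7^k$ with $k\ge1$, and define $l,m$ by $2l+1=N$ and $2m+1=3N$. In $\mathbb F_2[t]$ put
$$P=t^l+t^m,\qquad F=1+tP^2=1+t^N+t^{3N}.$$
The polynomial $F$ is irreducible. Indeed, if $\theta$ is a root, then $\theta^N$ has order 7, so $\theta$ has order $7^{k+1}$. The degree of $\theta$ over $\mathbb F_2$ is the order of 2 modulo $7^{k+1}$. Since $2^3=1+7$, this order is $3N$.

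Take $s_0=b$, $s_l=s_m=a$, and all other $s_j=0$. Lemma 1 applies, and (3) consists of the following $2m$ equations in $2m$ unknowns:
$$h_{2i}+h_{i+l}+h_{i+m}=0,\qquad h_{2i+1}+h_i=0\qquad(0\le i<m).$$
We show that they are linearly independent. Replacing $h_r$ by $t^r$ turns the left sides into $t^{2i}+t^iP$ and $t^{2i+1}+t^i$. A linear dependence would therefore give $u,v\in\mathbb F_2[t]$ of degree less than $m$, not both zero, with
$$u^2+tv^2=uP+v.$$
Call this common value $w$. The left side shows that $w\ne0$ and $\deg w\le 2m-1$. Also
$$w(F+tw)=(u^2+tv^2)(1+tP^2)+t(uP+v)^2=(u+tvP)^2.$$
Since $F$ is irreducible of degree $2m+1$, the factors $w$ and $F+tw$ are coprime. So $F+tw$ is a square. But it has odd degree $2m+1$, a contradiction.

By Lemma 1, every automorphism of $G$ is trivial on $G/Z(G)$, and $|Z(G)|=4$. So every orbit has length at most 4, and the class $y_0W$ attains this. These groups have orders $2^{3\cdot7^k+2}$ for $k\geq1$, so there are infinitely many. Together with Theorem A(1), this gives $c_0=3$. ∎
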